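# The p-elastic flow of closed curves: existence, uniqueness and convergence for every p > 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $p\in(1,\infty)$ and in every codimension, the $L^2$-gradient flow of the length-penalized $p$-elastic energy has a unique global weak solution from each closed $W^{2,p}$ curve. This solution satisfies the energy identity and converges to a critical point, without subsequences or translations. We also extend Okabe and Wheeler's existence theorem for their constant-speed flow to all $p>1$ and all codimensions, and we prove full convergence of that flow. Convergence rests on a Łojasiewicz inequality that remains valid at critical curves with inflection points.

## 1. Introduction

### 1.1 The flows

Fix $n\ge2$, $1<p<\infty$ and $\lambda>0$, and put $q=p/(p-1)$. For a regular curve $\gamma\in W^{2,p}(\mathbb R/\mathbb Z;\mathbb R^n)$ with length $L$, unit tangent $T$ and curvature vector $\kappa=T_s$, let
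$$E(\gamma)=\int\Big(\frac1p|\kappa|^p+\lambda\Big)ds .$$
Let $\mathcal M$ be the set of such curves with $|\gamma_x|\equiv L$. Norms $\|\cdot\|_r$ and spatial integrals without a stated measure refer to $dx$ on $\mathbb R/\mathbb Z$. For $\gamma\in\mathcal M$ set
$$w=|\kappa|^{p-2}\kappa,\qquad \sigma=(2-\tfrac1p)|\kappa|^p-\lambda,\qquad F=w_s+\sigma T .$$
The first variation is
$$dE(\gamma)\eta=\int(w\cdot\eta_{ss}-\sigma T\cdot\eta_s)\,ds,$$
so the $L^2(ds)$-gradient is the distribution $\nabla E=F_s$. Put $G(\gamma)=\|\nabla E\|_2\in[0,\infty]$. Following [OW], define for $x\in[0,1]$
$$\Phi(\gamma,\eta)(x)=L^{-2}\Big(x\int_0^1\gamma_x\cdot\eta_x-\int_0^x\gamma_x\cdot\eta_x\Big).$$

**Definition.** Let $\alpha\in[0,1]$. Let $\gamma:[0,\infty)\to\mathcal M$ be locally bounded in $W^{2,p}$ and locally absolutely continuous in $L^2$. Write $\gamma_t=V+\xi T$ with $V\perp T$, and set
$$g=V+\alpha\xi T,\qquad D^2=\int(|V|^2+\alpha\xi^2)\,ds .$$
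We call $\gamma$ an *$\alpha$-flow* if $D\in L^2_{\rm loc}[0,\infty)$ and, for a.e. $t$, we have $\int\xi=0$ and
$$dE(\gamma)\eta+\int g\cdot\big(\eta+\Phi(\gamma,\eta)\gamma_x\big)\,ds=0\qquad\text{for all }\eta\in W^{2,p}.\tag{1}$$
The flow is *dissipative* if, for $t_1=0$ and for a.e. $t_1>0$,
$$E(\gamma(t_2))+\frac12\int_{t_1}^{t_2}D^2\,dt\le E(\gamma(t_1))\qquad\text{for all }t_2\ge t_1.\tag{2}$$
It satisfies the *energy identity* if $E(\gamma(t_2))+\int_{t_1}^{t_2}D^2dt=E(\gamma(t_1))$ for all $t_1\le t_2$.

For $\alpha=0$, equation (1) is the **$p$-elastic flow** $(\gamma_t)^\perp=-\nabla E$. The condition $\int\xi=0$ only fixes the origin of the parameter.

For $\alpha=1$, equation (1) is the weak formulation of **Okabe and Wheeler**. Every global weak solution in the sense of [OW, Definition 1.1] is a $1$-flow, since $\int\xi=0$ is automatic by Lemma 5. Conversely, a dissipative $1$-flow is a weak solution in their sense on every time interval starting at $0$. The normal velocity of a $1$-flow contains an additional nonlocal term (Lemma 5), so we state results for the two flows separately.

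### 1.2 Previous results

- Okabe and Wheeler [OW] proved global existence for their flow when $n=2$ and $p\ge2$. For $p=2$ they also proved uniqueness, and convergence along a sequence of times after translations.
- Blatt, Hopper and Vorderobermeier [BHV1, BHV2] constructed weak solutions of the $p$-elastic flow for $p\ge2$ and all $n$. Their global solutions converge along a sequence of times after translations. In [BHV2, §2] they call full convergence "a completely open problem".
- For $p=2$ and smooth data, global existence is proved in [DKS] and full convergence in [MP, P].
- For $p>2$, Pozzetta [P] proved convergence assuming that the flow is smooth for all time and subconverges smoothly to a curve with nowhere vanishing curvature. He lists $p<2$ as open.

### 1.3 New results

**Theorem 1 (the $p$-elastic flow).** Let $1<p<\infty$ and $n\ge2$. For every $\gamma_0\in\mathcal M$ there is exactly one $0$-flow with $\gamma(0)=\gamma_0$. Moreover:

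1. It satisfies the energy identity, and $\sup_{t\ge\varepsilon}G(\gamma(t))<\infty$ for each $\varepsilon>0$.
2. On sublevel sets of $E$, it depends continuously on $\gamma_0$ in $C^1$, locally uniformly in time.
3. As $t\to\infty$, $\gamma(t)$ converges in $C^2$ to a critical point of $E$.

Uniqueness extends, up to reparametrization, to weak solutions in arbitrary regular parametrizations (Lemma 10). This includes the solutions of [BHV2].

**Theorem 2 (the Okabe–Wheeler flow).** Let $1<p<\infty$ and $n\ge2$. For every $\gamma_0\in\mathcal M$ there is a dissipative $1$-flow with $\gamma(0)=\gamma_0$. Every dissipative $1$-flow converges strongly in $W^{2,p}$ to a critical point as $t\to\infty$. If $p\ge2$, every $1$-flow satisfies the energy identity, and therefore converges.

In both theorems $\int_0^\infty\|\gamma_t\|_2\,dt<\infty$. For $n=2$ the convergence is exponential in $L^2$.

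**Theorem 3 (Łojasiewicz inequality).** For each $E_*\in\mathbb R$ there are $C,\delta>0$ and $\theta\in(0,\frac12]$ such that
$$|E(\gamma)-E_*|^{1-\theta}\le C\,G(\gamma)\qquad\text{for all }\gamma\in\mathcal M\text{ with }|E(\gamma)-E_*|\le\delta .$$
If $n=2$, one can take $\theta=\frac12$.

To my knowledge, existence for $p<2$, uniqueness for $p\ne2$, and unconditional convergence for $p\neq2$ are all new. I do not prove uniqueness of $1$-flows for $p\ne2$, and Theorem 2 does not need it.

## 2. Basic estimates

Let $\mathcal M_\Lambda=\{\gamma\in\mathcal M:E(\gamma)\le\Lambda\}$. Constants $c,C>0$ may depend on $n,p,\lambda,\Lambda$.

Fenchel's inequality $\int|\kappa|\,ds\ge2\pi$ and Hölder's inequality give $c\le L\le C$, $\|\gamma_{xx}\|_p\le C$ and $\|\kappa\|_2\ge c$ on $\mathcal M_\Lambda$. Thus $\mathcal M_\Lambda$ is compact in $C^1$ modulo translations, and $E$ is lower semicontinuous on it. Curves in $\mathcal M_\Lambda$ that are close in $L^2$ are uniformly close in $C^1$. Every $\alpha$-flow is continuous in $C^1$ and has locally bounded energy.

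Write $\Psi(w)=|w|^{q-2}w$, so that $\kappa=\Psi(w)$ and $|\kappa|^p=|w|^q$.

**Lemma 4.** Let $\gamma\in\mathcal M_\Lambda$ with $G=G(\gamma)<\infty$. Then $F\in H^1$, $w\in H^2$, and
$$F\cdot T=\tfrac1q|w|^q-\lambda,\tag{3}$$
$$\|\kappa\|_\infty^p+\|\kappa\|_2^2\le C(1+G)^{2/3},\qquad\|w_s\|_\infty\le C(1+G),\qquad\|w_{ss}\|_2\le C(1+G)\|\kappa\|_2.\tag{4}$$
Suppose also that $\gamma_j\in\mathcal M_\Lambda$ converge in $C^1$ and $\sup_j G(\gamma_j)<\infty$. Then $\gamma_j$, $w_j$ and $F_j$ converge in $C^2$, $C^1$ and $C^0$ respectively, and $G(\lim\gamma_j)\le\liminf G(\gamma_j)$.

*Proof.* The mean of $F$ is $\int\sigma T$, which is bounded. Hence $\|F\|_{H^1}\le C(1+G)$.

On $[0,1]$ let $\hat w(x)=w(x)+L\int_0^x\sigma T$. Then $\|\hat w-w\|_\infty+\|\hat w\|_q\le C$ and $\hat w_{xx}=L^2\nabla E$. The Gagliardo–Nirenberg inequality gives $\|w\|_\infty\le C(1+G)^{2/(3q+2)}$. Since $2q/(3q+2)<2/3$ and $\|\kappa\|_2^2\le\|\kappa\|_1\|\kappa\|_\infty$, the first bound in (4) follows. The other two follow from
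$$w_s=F-\sigma T,\qquad w_{ss}=\nabla E-(q+1)(\kappa\cdot w_s)T-\sigma\kappa .$$
Differentiating $w\cdot T=0$ gives (3). The last assertion follows from the Arzelà–Ascoli theorem and the weak compactness of $F_j$ in $H^1$. ∎

**Lemma 5.** Let $\gamma\in\mathcal M_\Lambda$ and $g\in L^2$ satisfy (1). Then $\int g\cdot T=0$ and
$$\nabla E=-g^\perp-\mu\kappa,\qquad\text{where }\mu_s=-g\cdot T,\quad\int\mu=0 .\tag{5}$$
Moreover $G\le C\|g\|_2\|\kappa\|_2$ and $\|\kappa\|_2^2\le C(1+\|g\|_2)$.

*Proof.* Define $\mu$ on $[0,1]$ as in (5). Since $\Phi$ vanishes at $0$ and $1$,
$$\int g\cdot\Phi\gamma_x\,ds=L\int\mu\Phi_x=-\int\mu T\cdot\eta_s\,ds .$$
So (1) says that $(F+\mu T)_s=-g$ on $\mathbb R/\mathbb Z$. Hence $F+\mu T\in H^1$ and $w\in W^{1,1}$, and (3) holds a.e.

It follows that $\mu=(F+\mu T)\cdot T-|w|^q/q+\lambda$ is continuous on $\mathbb R/\mathbb Z$. This gives $\int g\cdot T=0$ and then (5). Since $w$ is bounded, $G\le C\|g\|_2\|\kappa\|_2<\infty$. Finally, (4) gives $\|\kappa\|_2^3\le C(1+\|g\|_2)\|\kappa\|_2$. ∎

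**Lemma 6.** For an $\alpha$-flow and a.e. $t$ with $\gamma(t)\in\mathcal M_\Lambda$,
$$\xi_s=\kappa\cdot V-\int\kappa\cdot V,\tag{6}$$
$$\|\kappa\|_2\le C(1+D)^{1/2},\qquad G+\|\xi\|_\infty+\|\gamma_t\|_2\le CD\|\kappa\|_2,\tag{7}$$
with $C$ independent of $\alpha$.

*Proof.* By Lemma 5, $\|\kappa(t)\|_2<\infty$ a.e. Each set $\{t:\|\kappa(t)\|_2\le R\}$ has only countably many points that are isolated from the right. So a.e. $t$ has the following property:

> $(*)$ $\gamma$ is differentiable in $L^2$ at $t$, and $\|\kappa(t+\tau)\|_2$ is bounded along some sequence $\tau\downarrow0$.

Let $\varphi$ be smooth with mean zero, and let $\tilde\gamma=\gamma(t+\tau)$. Both curves have constant speed, so
$$0=\int\varphi\,(|\tilde\gamma_x|^2-|\gamma_x|^2)=-\int(\tilde\gamma-\gamma)\cdot\big(\varphi(\tilde\gamma_x+\gamma_x)\big)_x .$$
Divide by $\tau$ and pass to the limit along the sequence in $(*)$. The first factor converges strongly in $L^2$ and the second weakly. We obtain $\int\gamma_t\cdot(\varphi\gamma_x)_x=0$, which is (6). Now (7) follows from $\int\xi=0$, $\|g\|_2\le CD$ and Lemma 5. ∎

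**Lemma 7.** An $\alpha$-flow satisfies the energy identity on every compact interval $I$ on which $\|\kappa\|_2$ is bounded. In particular, it always does so if $p\ge2$.

*Proof.* We use the chain rule [B, Lemme 3.3]. It states that if $\mathcal B$ is proper, convex and lower semicontinuous on a Hilbert space, $u$ is $H^1$ in time, and $v(t)\in\partial\mathcal B(u(t))$ is $L^2$ in time, then $\mathcal B(u)$ is absolutely continuous with derivative $\langle v,u_t\rangle$.

By (4) and (7), $\gamma_t$, $\kappa$ and $w_{ss}$ lie in $L^2(I;L^2)$. So the chain rule applies to $\frac12\|\gamma_x\|_2^2=\frac12L^2$ and to $\mathcal B=\frac1p\|\gamma_{xx}\|_p^p$. The first gives $L_t/L=-\int\kappa\cdot V=\xi_s-\kappa\cdot V$. Since $E=L^{1-2p}\mathcal B+\lambda L$,
$$\frac{dE}{dt}=\int w_{ss}\cdot\gamma_t\,ds-L_t\int\sigma=\int\big(w_{ss}+(\sigma T)_s\big)\cdot\gamma_t\,ds=-\int(|V|^2+\mu\kappa\cdot V)\,ds .$$
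By (5) and (6), $\int\mu\kappa\cdot V\,ds=\int\mu\xi_s\,ds=\alpha\int\xi^2ds$. ∎

## 3. Existence

**Lemma 8.** Let $\gamma_j:[0,\infty)\to\mathcal M_\Lambda$ be measurable and converge to $\gamma$ in $C^1$, locally uniformly in time. Let $g_j\rightharpoonup g$ in $L^2(0,\infty;L^2)$. If $(\gamma_j,g_j)$ satisfies (1) for a.e. $t$, then so does $(\gamma,g)$. Along a subsequence, $E(\gamma_j(t))\to E(\gamma(t))$ for a.e. $t$.

*Proof.* By Lemma 5 and Chebyshev's inequality, the measure of $\{t:G(\gamma_j(t))>R\}$ tends to $0$ as $R\to\infty$, uniformly in $j$. By Lemma 4, curves in $\mathcal M_\Lambda\cap\{G\le R\}$ that are close in $C^1$ are uniformly close in $C^2$.

Thus $(\gamma_j)$ is locally Cauchy in measure with values in $C^2$. A subsequence therefore converges in $C^2$ for a.e. $t$. Now multiply (1) by a test function of $t$ and pass to the limit, for $\eta$ in a countable dense set. The term $dE(\gamma_j)\eta$ is bounded, so dominated convergence applies to it. ∎

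We now construct a dissipative $\alpha$-flow from $\gamma_0$ for each $\alpha\in[0,1]$. Let $\Lambda=E(\gamma_0)$.

**The case $\alpha>0$.** We use the minimizing movement scheme of [OW] with a weighted metric. Put $\mathsf A_\gamma=\mathrm{Id}-(1-\alpha)T\otimes T$ and $\gamma^0=\gamma_0$. Given a step $\tau>0$, let $\gamma^i$ minimize
$$E(\gamma)+\frac{L(\gamma^{i-1})}{2\tau}\int\mathsf A_{\gamma^{i-1}}(\gamma-\gamma^{i-1})\cdot(\gamma-\gamma^{i-1})$$
over $\mathcal M$. A minimizer exists by the direct method. With $v^i=(\gamma^i-\gamma^{i-1})/\tau$, comparison with $\gamma^{i-1}$ gives
$$E(\gamma^i)+\frac\tau2L(\gamma^{i-1})\int\mathsf A_{\gamma^{i-1}}v^i\cdot v^i\le E(\gamma^{i-1}).\tag{8}$$

The normalized arclength function of $\gamma+\varepsilon\eta$ is $x-\varepsilon\Phi(\gamma,\eta)+O(\varepsilon^2)$. So its constant-speed reparametrization is $\gamma+\varepsilon(\eta+\Phi\gamma_x)+o(\varepsilon)$, uniformly in $x$, and has energy $E(\gamma+\varepsilon\eta)$. Hence $\gamma^i$ satisfies (1) with
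$$g^i=\frac{L(\gamma^{i-1})}{L(\gamma^i)}\,\mathsf A_{\gamma^{i-1}}v^i.$$

By (8), the piecewise constant interpolants $v_\tau$ are bounded in $L^2(0,\infty;L^2)$, and
$$\|\gamma_\tau(t)-\gamma_\tau(t')\|_2\le C_\alpha(|t-t'|+\tau)^{1/2}.$$
Along a sequence $\tau\to0$ we therefore have $\gamma_\tau\to\gamma$ in $C^1$ locally uniformly, $v_\tau\rightharpoonup\gamma_t$, and $g_\tau\rightharpoonup\mathsf A_\gamma\gamma_t$. Lemmas 8 and 5 show that $\gamma$ is an $\alpha$-flow. To obtain (2), sum (8), and use lower semicontinuity on the left and the a.e. convergence of energies on the right.

**The case $\alpha=0$.** Take dissipative $\alpha_j$-flows $\gamma_j$ from $\gamma_0$ with $\alpha_j\to0$. By (2), $g_j$ is bounded in $L^2(0,\infty;L^2)$. By (7), $\partial_t\gamma_j$ is bounded in $L^{4/3}_{\rm loc}([0,\infty);L^2)$.

Along a subsequence, $\gamma_j\to\gamma$ in $C^1$ locally uniformly, $\partial_t\gamma_j\rightharpoonup\gamma_t$, and $g_j\rightharpoonup(\gamma_t)^\perp$. The condition $\int\xi=0$ passes to the limit. Lemma 8 and lower semicontinuity show that $\gamma$ is a dissipative $0$-flow.

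## 4. Uniqueness

We estimate the normal component of the difference of two solutions. For $p>2$ the fourth-order term gives no control where the curvature vanishes, and the length term supplies it there.

**Proposition 9.** Let $\gamma_1,\gamma_2$ be $0$-flows on $I=[t_0,t_1]$ with values in $\mathcal M_\Lambda$. Put $S=1+D_1+D_2$, and assume $\int_IS^2dt\le\Lambda$. Let $\beta=\min(1,2/q)$.

Suppose $d_0=\|\gamma_1(t_0)-\gamma_2(t_0)\|_2$ is small enough, depending on $\Lambda$. Then there is an absolutely continuous $\omega:I\to\mathbb R$ with $|\omega(t_0)|\le Cd_0$ such that
$$h(x,t)=\gamma_1(x,t)-\gamma_2(x+\omega(t),t)$$
satisfies on $I$
$$\|h-(h\cdot T_1)T_1\|_2\le Cd_0,\qquad\|h\|_2\le C\min\big\{d_0^\beta,\ (\|\kappa_1\|_2+\|\kappa_2\|_2)d_0\big\}.\tag{9}$$

*Proof.* **Step 1: the shift.** Let
$$f(\omega,t)=\int\gamma_2(x+\omega,t)\cdot\partial_x\gamma_1(x,t)\,dx=-L_1\int h\cdot T_1 .$$
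Fix a small $\delta>0$. If $\|h\|_2\le2\delta$, then $\|h_x\|_\infty$ is small and $\partial_\omega f\ge c$. Also $|f(0,t_0)|\le Cd_0$, and integration by parts gives
$$|f(\omega,t)-f(\omega,t')|\le C\sum_i\|\gamma_i(t)-\gamma_i(t')\|_2 .$$
By the implicit function theorem, $f=0$ has an absolutely continuous solution $\omega(t)$ for as long as $\|h\|_2\le\delta$. It satisfies $|\omega(t_0)|\le Cd_0$ and $|\omega_t|\le C\sum_i\|\partial_t\gamma_i\|_2$. We work on this interval and replace $\gamma_2$ by its shift. This adds $L_2\omega_t$ to $\xi_2$ and preserves the equation $V_2=-\nabla E(\gamma_2)$.

Set
$$u=h\cdot T_1,\qquad z=h-uT_1,\qquad\zeta=\|z\|_2,\qquad K=|\kappa_1|+|\kappa_2|,\qquad k=\|K\|_2 .$$
Then $\int u=0$. Since $G(\gamma_i)=\|V_i\|_2\le CS$, estimates (4) and (7) give, for a.e. $t$,
$$\|K\|_\infty^p+k^2\le CS^{2/3},\qquad\|\partial_xw_i\|_\infty\le CS,\qquad\|\xi_i\|_\infty\le CSk.\tag{10}$$

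**Step 2: the tangential component.** From $|h_x|^2=(L_1-L_2)^2+L_1L_2|T_1-T_2|^2$ and $L_1^2-L_2^2=-\int h\cdot(\gamma_1+\gamma_2)_{xx}$ we get
$$|L_1-L_2|+|T_1-T_2|\le C|h_x|,\qquad|L_1-L_2|\le C\|h\|_\infty.\tag{11}$$
Because both curves have constant speed,
$$u_x=L_1z\cdot\kappa_1+h_x\cdot T_1=L_1z\cdot\kappa_1+\frac{|h_x|^2}{2L_1}+\frac{L_1^2-L_2^2}{2L_1}.$$
The last term is constant in $x$, and $\int u_x=0$. Hence
$$\|u_x\|_r\le C\|Kz\|_r+C\|h_x\|_{2r}^2\qquad(r=1,2).$$
Integration by parts gives $\|h_x\|_4^2\le3\|h\|_\infty\|h_{xx}\|_2$ and
$$\|h_x\|_2^2=-\int z\cdot h_{xx}+L_2^2\int u\,(T_1-T_2)\cdot\kappa_2\le C\|Kz\|_1+C\|u\|_\infty\|h_x\|_\infty .$$
Since $\|u\|_\infty\le\|u_x\|_1$, the last term can be absorbed when $\delta$ is small. Therefore
$$\|u\|_\infty+\|u_x\|_1+\|h_x\cdot T_1\|_1\le C\|Kz\|_1\le C\min\{k\zeta,\ \|h\|_\infty,\ \zeta^\beta\},\qquad\|u_x\|_2\le Ck\|h\|_\infty.\tag{12}$$
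The bound by $\zeta^\beta$ comes from $\|Kz\|_1\le C\|z\|_q$.

**Step 3: the derivative of $\zeta^2$.** By (10), $\gamma_i\in L^6_tH^2_x\cap W^{1,3/2}_tL^2_x\cap C_tC^1_x$. Mollification in time therefore shows that $L_1^2=\|\partial_x\gamma_1\|_2^2$ and
$$\zeta^2=\|h\|_2^2-L_1^{-2}\int(h\cdot\partial_x\gamma_1)^2$$
are absolutely continuous. It also gives $|\partial_tL_1|\le CSk$ and
$$\begin{aligned}\frac12\frac{d\zeta^2}{dt}={}&\int h\cdot(V_1-V_2)+\int(uV_2+\xi_2z)\cdot(T_1-T_2)\\&+\frac1{L_1}\int(uh)_x\cdot\partial_t\gamma_1+\frac{\partial_tL_1}{L_1}\int u^2 .\end{aligned}$$
Here
$$(uh)_x\cdot\partial_t\gamma_1=u_x\,h\cdot V_1+u\,h_x\cdot V_1+\xi_1u\,(u_x+h_x\cdot T_1).$$
By (10)–(12), all terms in the derivative except $\int h\cdot(V_1-V_2)$ are bounded by $CSk(\zeta\|h_x\|_2+\|h\|_\infty^2)$.

For the remaining term put $a_i=\partial_x^2\gamma_i$. Equation (1) reads
$$\int h\cdot V_i=-L_i^{-2p}\int|a_i|^{p-2}a_i\cdot h_{xx}+\int\Big((2-\tfrac1p)L_i^{-2p-2}|a_i|^p-\lambda L_i^{-2}\Big)\partial_x\gamma_i\cdot h_x .$$
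Define
$$\mathcal N=\int_{\{K>0\}}K^{p-2}|h_{xx}|^2,\qquad\varrho=|\kappa_1|^p+|\kappa_2|^p,\qquad J=\int\varrho\,|h_x|^2 .$$
For every $p>1$ we have the standard inequality
$$(|a_1|^{p-2}a_1-|a_2|^{p-2}a_2)\cdot(a_1-a_2)\ge c(|a_1|+|a_2|)^{p-2}|a_1-a_2|^2.$$
Together with (11) and $\lambda>0$, it gives
$$\int h\cdot(V_1-V_2)\le-c\mathcal N-c\|h_x\|_2^2+C\int K^{p-1}|h_{xx}||h_x|+CJ+C\|h\|_\infty\|h_x\|_2 .$$
By Young's inequality,
$$\frac{d\zeta^2}{dt}+c\mathcal N+c\|h_x\|_2^2\le CJ+CSk\big(\zeta\|h_x\|_2+\|h\|_\infty^2\big).\tag{13}$$

**Step 4: absorption.** We claim that for each $\varepsilon\in(0,1)$ the right side of (13) is at most
$$C\varepsilon(\mathcal N+\|h_x\|_2^2)+C_\varepsilon S^2\zeta^2.$$

*Suppose $p\ge2$.* Then $k\le C$, so $\|h\|_2\le C\zeta$ and $\|h\|_\infty^2\le C\zeta^2+C\zeta\|h_x\|_2$. This handles the second term.

For $J$, note that (10) gives $|\varrho_x|\le CSK$ and $\|K\|_\infty^{(p+2)/2}\le CS$. Also $K^2\le C(1+\varrho)$. Hence
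$$J=-\int\varrho\,h\cdot h_{xx}-\int\varrho_x\,h\cdot h_x\le CS\zeta\,\big(\mathcal N+J+\|h_x\|_2^2\big)^{1/2},$$
and Young's inequality proves the claim.

*Suppose $p<2$.* Then
$$\|h_x\|_\infty^2\le\|h_{xx}\|_1^2\le\mathcal N\int K^{2-p}\le C\mathcal N.$$
Put $Y=S^{2/3}\|h\|_\infty$. Integration by parts gives $S^{2/3}\|h_x\|_2^2\le CY\mathcal N^{1/2}$. By (10), the right side of (13) is therefore at most
$$C\big(S^2\zeta^2+Y\mathcal N^{1/2}+Y^2\big).$$
Averaging over an interval of length $r\le1$ gives
$$\|h\|_\infty\le r^{-1/2}\zeta+\|u\|_\infty+r\|h_x\|_\infty.$$
Take $r=\varepsilon S^{-2/3}$ and use $\|u\|_\infty\le CS^{1/3}\zeta$. Then $Y\le C\varepsilon^{-1/2}S\zeta+C\varepsilon\mathcal N^{1/2}$, which proves the claim.

In both cases $\frac{d}{dt}\zeta^2\le CS^2\zeta^2$, so $\zeta\le Cd_0$ by Gronwall's inequality. Then (12) gives (9). If $d_0$ is small, $\|h\|_2$ never reaches $\delta$, so the estimates hold on all of $I$. ∎

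**Uniqueness and Theorem 1(2).** If $d_0=0$, then $h=0$ and $\omega(t_0)=0$. The conditions $\int\xi_i=0$ for the original flows force $\omega_t=0$. So the $0$-flow from $\gamma_0$ is unique, and it is dissipative by §3.

The compactness argument at the end of §3 also applies to a sequence of $0$-flows whose initial data converge in $C^1$ within $\mathcal M_\Lambda$. Together with uniqueness, this proves Theorem 1(2).

**Proof of Theorem 1(1).** Let $\gamma$ be differentiable in $L^2$ at $t_0$. Apply Proposition 9 on $[t_0,t_0+1]$ to $\gamma(t)$ and $\gamma(t+\tau)$. Here $d_0=\tau\|\gamma_t(t_0)\|_2+o(\tau)$.

The tangents are equicontinuous, so $\|\gamma(\cdot+\omega,t)-\gamma(\cdot,t)\|_2\ge c|\omega|$ for $|\omega|\le c$. Hence
$$c|\omega(t)|\le\|h(t)\|_2+\|\gamma(t+\tau)-\gamma(t)\|_2$$
for as long as $|\omega|\le c$. The right side tends to $0$ uniformly as $\tau\to0$. So for small $\tau$ the inequality holds on the whole interval.

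Let $t$ have property $(*)$. Along the corresponding sequence $\tau\downarrow0$, (9) gives $\omega(t)=O(\tau)$. Thus $h=-\tau\gamma_t-\omega\gamma_x+o(\tau)$ in $L^2$. Taking normal parts and using (9), we get
$$G(\gamma(t))=\|V(t)\|_2\le C\|\gamma_t(t_0)\|_2 .$$
Average over $t_0\in(t-\varepsilon,t)$, with $\varepsilon\le1$, and use (7) and (2). This bounds $G(\gamma(t))$ by a constant $C_\varepsilon$ for a.e. $t\ge\varepsilon$, and hence for all $t\ge\varepsilon$ by Lemma 4.

Lemma 7 now gives the energy identity on $(0,\infty)$. It extends to $t=0$, because (2) and lower semicontinuity make $E(\gamma(t))$ continuous there. ∎

**Lemma 10 (other parametrizations).** Let $f\in L^\infty(0,t_1;W^{2,p})\cap H^1(0,t_1;L^2)$ satisfy $|f_x|\ge c>0$, and suppose $(f_t)^\perp=-\nabla E(f)$ weakly. Then $f$ is a time-dependent reparametrization of a $0$-flow on $[0,t_1]$.

*Proof.* Write $f_x=rT$ with $r=|f_x|$. Lemma 4, applied at a.e. time after reparametrization, gives $T_x\in L^2_{t,x}$. Let a tilde denote evaluation at time $t+\tau$. Then
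$$\tilde r-r=(\tilde f-f)_x\cdot\frac{\tilde T+T}{1+\tilde T\cdot T}.$$
As $\tau\to0$, the last factor tends to $T$ in $L^2_tH^1_x$. Hence $r_t=(f_t\cdot T)_x-f_t\cdot T_x$ in distributions.

It follows that $L\in W^{1,1}$. It also follows that the function $y$ defined by $y_x=r/L$ and $\int(y-x)=0$ belongs to $W^{1,1}_tL^2_x$.

Define $\gamma(t)\in\mathcal M$ by $\gamma(y(x,t),t)=f(x,t)$. The maps $y(\cdot,t)$ are uniformly bi-Lipschitz, and $\gamma_y$ is jointly continuous. So $\gamma$ is absolutely continuous in $L^2$, with $\gamma_t\circ y=f_t-y_t\,\gamma_y\circ y$. In particular the normal velocity is unchanged. An absolutely continuous shift of the parameter gives $\int\xi=0$. ∎

## 5. Proof of Theorem 3

Suppose the theorem fails. Then there are $\gamma_j\in\mathcal M$, $j\ge2$, with $E(\gamma_j)\to E_*$ and
$$jG_j<|E(\gamma_j)-E_*|^{1-\theta_j},\qquad G_j=G(\gamma_j).$$
Here $\theta_j=1/j$ if $n\ge3$, and $\theta_j=1/2$ if $n=2$.

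By Lemma 4, after translations and passing to a subsequence, $\gamma_j\to\gamma$ in $C^2$, $w_j\to w$ in $C^1$, and $F_j\to a$ uniformly. The limit $\gamma$ is critical, $E(\gamma)=E_*$, and $F\equiv a$ is constant. Also $\|F_j-F_j(0)\|_\infty\le CG_j$.

We reach a contradiction by proving
$$|E(\gamma_j)-E_*|^{1-\theta}\le CG_j\tag{14}$$
for a fixed $\theta>0$, with $\theta=\frac12$ if $n=2$. Constants may now depend on the sequence.

### 5.1 The case where $n\ge3$ and $\kappa$ has no zeros

We use the abstract Łojasiewicz–Simon inequality ([C]; see [P, §2] for this form).

> Let a Banach space $X$ embed continuously and densely in a Hilbert space $Z$. Let $\mathcal A$ be analytic near a critical point $x_*\in X$. Suppose its $Z$-gradient is an analytic map into $Z$ whose derivative at $x_*$ is Fredholm of index zero. Then $|\mathcal A(x)-\mathcal A(x_*)|^{1-\theta}\le C\|\nabla\mathcal A(x)\|_Z$ near $x_*$, for some $\theta\in(0,\frac12]$.

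The curve $\gamma$ is smooth, because $T_s=\Psi(w)$, $w_s=a-\sigma T$ and $w\neq0$. Its normal bundle is orientable, so it has a smooth periodic orthonormal frame $\nu_1,\dots,\nu_{n-1}$. Put
$$T[v]=\frac{T+\sum v_i\nu_i}{\sqrt{1+|v|^2}},\qquad\mathcal A(v,\ell,b)=\frac{\ell^{1-p}}p\int|T[v]_x|^p+\lambda\ell+\ell\,b\cdot\int T[v].$$
Take $X=H^2(\mathbb R/\mathbb Z;\mathbb R^{n-1})\times\mathbb R\times\mathbb R^n$, and let $Z$ be the same space with $L^2$ in place of $H^2$.

Since $|T_x|>0$ and $H^1$ is a Banach algebra, $\mathcal A$ and $\nabla\mathcal A:X\to Z$ are analytic near $x_*=(0,L,a)$. The principal part of the linearized gradient is $-Q(x)v_{xx}$, with $Q$ smooth and positive definite. The linearization is thus a compact perturbation of an isomorphism, and is Fredholm of index zero.

Write $T_j=T[v^{(j)}]$ and $x_j=(v^{(j)},L_j,F_j(0))$. Since $w_j\to w$ in $C^1$ and $w\ne0$, we have $x_j\to x_*$ in $X$. Since $\int T_j=0$, we have $\mathcal A(x_j)=E(\gamma_j)$ and $\partial_b\mathcal A(x_j)=0$. By (3),
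$$\partial_\ell\mathcal A(x_j)=\int(F_j(0)-F_j)\cdot T_j .$$
A variation of $v$ produces a variation $\delta T\perp T_j$ and changes $\mathcal A$ by $L_j\int(F_j(0)-F_j)\cdot\delta T$. Hence $\|\nabla\mathcal A(x_j)\|_Z\le CG_j$. So $x_*$ is critical, and (14) follows.

### 5.2 The case where $n=2$ or $\kappa$ has a zero

Analyticity is not available at a zero of $\kappa$. We show instead that $\gamma$ is nondegenerate modulo symmetries. In Steps 1–4, curves are parametrized by arclength on $\mathbb R$, and a prime means $\partial_s$. Both $\gamma$ and $\gamma_j$ satisfy
$$T'=\Psi(w),\qquad w'=F-\sigma T,\qquad\tfrac1q|w|^q=\lambda+F\cdot T.\tag{15}$$

**Step 1: the shape of $\gamma$.** The curve is a circle or a figure-eight, possibly multiply covered. This is known [MY, GM], but we derive the facts we need. Let $A=|a|$.

By (15), $a\wedge T\wedge w$ is constant, and under our assumption it is zero. On a component of $\{w\ne0\}$ the system is smooth. By ODE uniqueness, $T$ and $w$ stay there in a fixed plane containing $a$. If $A=0$, then $\gamma$ is a circle.

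Let $A>0$, and let $\phi$ be the angle from $a$ to $T$. On each component, $\phi$ is strictly monotone, with $|\phi'|=[q(\lambda+A\cos\phi)]^{1/p}$.

Suppose $A\le\lambda$. Then $\gamma$ consists of full turns of $\phi$ and, if $A=\lambda$, of points where $w=0$ and $a\cdot T=-\lambda$. Each full turn contributes
$$A\int_{-\pi}^{\pi}\cos\phi\,[q(\lambda+A\cos\phi)]^{-1/p}\,d\phi<0$$
to $\int a\cdot T\,ds$. This contradicts $\int T\,ds=0$.

So $A>\lambda$. At a zero of $w$ we have $|w'|^2=A^2-\lambda^2>0$, and $a,T$ are linearly independent. Hence the zeros are simple, adjacent arcs lie in the same plane, and $\gamma$ is planar.

Choose coordinates with $a=Ae_1$, $T=\cos\phi\,e_1+\sin\phi\,e_2$ and $w=mN$, where $N=-\sin\phi\,e_1+\cos\phi\,e_2$. Then
$$\phi'=|m|^{q-2}m,\qquad m'=-A\sin\phi,\qquad\tfrac1q|m|^q=\lambda+A\cos\phi.\tag{16}$$
The point $(\phi,m)$ moves with nonzero velocity around a closed level curve. So $\phi$ oscillates between $\pm\phi_0$, where $\phi_0=\arccos(-\lambda/A)\in(\pi/2,\pi)$. Choose the origin so that $\phi(0)=0$ and $m(0)=m_0>0$.

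This normalized solution of (16) exists for every value $A>\lambda$; denote it by $(T^A,w^A)$. Let $P(A)$ be its period, and let $R(A)=\int_0^{P(A)}\cos\phi\,ds$. The classical substitution $\sin(\phi/2)=r\sin\psi$, with $r^2=\frac12(1+\lambda/A)$, gives (compare [W, MY])
$$R(A)=8r(2qAr^2)^{-1/p}\int_0^{\pi/2}\frac{1-2r^2\sin^2\psi}{\sqrt{1-r^2\sin^2\psi}}\,(\cos\psi)^{1-2/p}\,d\psi .$$
The period $P(A)$ is given by the same formula with numerator $1$. Both are smooth in $A$, and the integrand for $R$ has negative $r$-derivative. Since $\gamma$ is closed, its value of $A$ satisfies
$$L=\mathsf kP(A)\ \text{ for some }\mathsf k\in\mathbb N,\qquad R(A)=0,\qquad\frac{dR}{dA}(A)\ne0.\tag{17}$$

For the circle we also arrange $T(0)=e_1$ and $w(0)=m_0e_2$ with $m_0>0$. In both cases $\rho=|w|^{q-2}$ is locally integrable, because $q>1$ and all zeros of $w$ are simple.

**Step 2: linearization.** In the figure-eight case, $w\cdot a$ changes sign at $s=0$. So we may shift the parameter of $\gamma_j$ by $o(1)$ to obtain $w_j(0)\cdot F_j(0)=0$. In both cases we then apply rotations tending to the identity, so that $T_j(0)=e_1$ and $w_j(0)\in\mathbb R_+e_2$. Set
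$$a_j=F_j(0),\qquad\delta_j=|a_j-a|+|L_j-L|+G_j .$$

By (15), $|w_j(0)-w(0)|\le C\delta_j$. Also $|F_j-a|\le C\delta_j$, the function $\sigma$ is $C^1$ in $w$, and
$$|\Psi(w_j)-\Psi(w)|\le C(|w_j|+|w|)^{q-2}|w_j-w|\le C(1+\rho)|w_j-w| .$$
Gronwall's inequality with the integrable weight $1+\rho$ gives
$$|T_j-T|+|w_j-w|\le C\delta_j\qquad\text{on }[0,2L].\tag{18}$$

We claim that $\delta_j\le CG_j$. If not, then along a subsequence
$$G_j/\delta_j\to0,\qquad(a_j-a)/\delta_j\to b,\qquad(L_j-L)/\delta_j\to l,\qquad|b|+|l|=1.$$
The derivatives of $(T_j-T,\,w_j-w)/\delta_j$ are bounded by $C(1+\rho)$. So a subsequence converges uniformly on $[0,2L]$ to some $(U,W)$. By dominated convergence,
$$\begin{gathered}U'=d\Psi(w)W,\qquad W'=b-\sigma U-(q+1)(\kappa\cdot W)T,\\ U(0)=0,\qquad W(0)=m_0^{1-q}(b\cdot e_1)e_2.\end{gathered}\tag{19}$$
This linear system has integrable coefficients, so its solution is determined by $b$. Since each $\gamma_j$ is closed,
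$$U(L)=-l\kappa(0),\qquad W(L)=W(0)-l\,w'(0),\qquad\int_0^LU\,ds=-l\,e_1.\tag{20}$$
We show that $b=0$ and $l=0$, which is a contradiction.

**Step 3: the circle.** This case arises here only for $n=2$. Since $|T_j|=1$, we have $U=\chi N$ for a scalar function $\chi$. Linearizing the last identity in (15) gives $\kappa\cdot W=b\cdot T$. By (19), $\chi'=c_1\,b\cdot T$ for a constant $c_1\ne0$.

Thus $\chi(L)=\chi(0)=0$, and (20) gives $l=0$ and $\int_0^L\chi N\,ds=0$. Since $N$ is a constant multiple of $T'$, integration by parts gives $\int_0^L(b\cdot T)T\,ds=0$. Hence $b=0$.

**Step 4: the figure-eight.** Our normalization gives $b\cdot e_2=0$. Let $e$ be a unit vector orthogonal to $e_1$ and $e_2$, and consider the scalar system
$$y'=\rho v,\qquad v'=\mathsf f-\sigma y$$
with constant forcing $\mathsf f$. We know three solutions:

- $(U\cdot e,\,W\cdot e)$ has forcing $b\cdot e$, and vanishes at $0$ and $L$ by (19) and (20).
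- $(T\cdot e_1,\,w\cdot e_1)$ has forcing $A$, and equals $(1,0)$ at $0$ and $L$.
- $(T\cdot e_2,\,w\cdot e_2)=(\sin\phi,\,m\cos\phi)$ has forcing $0$.

Suppose $b\cdot e\ne0$. Then a linear combination of the first two gives an $L$-periodic solution $(y,v)$ with forcing $0$ and initial value $(1,0)$. Its Wronskian with the third solution is constant:
$$y\,m\cos\phi-v\sin\phi=m_0 .$$
Consider the $L$-periodic function
$$\Theta=\frac{y-\operatorname{sgn}(m)\cos\phi}{\sin\phi}.$$
At a zero of $\sin\phi$ we have $\phi=0$ and $|m|=m_0$, so $y=\operatorname{sgn}m$. The zero is simple and all functions are smooth near it, so $\Theta$ extends continuously across it. Away from the zeros of $\sin\phi$ and of $m$,
$$\Theta'=-\frac{\rho\,(m_0-|m|)}{\sin^2\phi}\le0 .$$
At each zero of $m$, the function $\Theta$ jumps by $2\cot\phi_0<0$. This is incompatible with periodicity. Hence $b$ is parallel to $e_1$.

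Now put $A_j=a_j\cdot e_1$, so that $(A_je_1-a)/\delta_j\to b$. The derivation of (19) applies equally to $(T^{A_j},w^{A_j})$ and gives the same limit $(U,W)$. Thus $T_j=T^{A_j}+o(\delta_j)$ on $[0,2L]$.

We have $T_j(L_j)=e_1$. Also $T^{A_j}$ passes through $e_1$ at $\mathsf kP(A_j)=L+o(1)$, with speed bounded below nearby. Hence $L_j=\mathsf kP(A_j)+o(\delta_j)$, and
$$0=\int_0^{L_j}T_j\cdot e_1\,ds=\mathsf kR(A_j)+o(\delta_j).$$
By (17), $A_j-A=o(\delta_j)$, and then $L_j-L=o(\delta_j)$. So $b=0$ and $l=0$. This proves $\delta_j\le CG_j$.

**Step 5: comparison of energies.** Return to the parameter $x$. Consider any $\gamma,\tilde\gamma\in\mathcal M_\Lambda$ with $G(\gamma)<\infty$, and put $\Delta=\|\tilde T-T\|_\infty+|\tilde L-L|$. Young's inequality gives $|\tilde\kappa|^p/p\ge w\cdot\tilde\kappa-|w|^q/q$, with equality when $\tilde\kappa=\kappa$. Using (3),
$$\begin{aligned}E(\tilde\gamma)-E(\gamma)&\ge\int w\cdot(\tilde T-T)_x+(\tilde L-L)\int\big(\lambda-\tfrac1q|w|^q\big)\\&=-L\int F\cdot(\tilde T-T)-\frac L2\int\sigma|\tilde T-T|^2-(\tilde L-L)\int F\cdot T .\end{aligned}$$
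Since $\int T=\int\tilde T=0$, we may replace $F$ by $F-F(0)$. Hence
$$E(\tilde\gamma)-E(\gamma)\ge-C\big(G(\gamma)\Delta+\Delta^2\big).$$
Apply this to $\gamma_j$ and the critical limit, in both orders. By (18), $\Delta\le C\delta_j\le CG_j$. So $|E(\gamma_j)-E_*|\le CG_j^2$, which is (14) with $\theta=\frac12$. This completes the proof of Theorem 3. ∎

## 6. Convergence

We now use the classical argument of Łojasiewicz and Simon [S]. Let $\gamma$ be a dissipative $\alpha$-flow. By (2), $E(\gamma(t))=E_*+e(t)$ for a.e. $t$, where $E_*$ is a constant and $e$ is nonincreasing with limit $0$. Moreover $e'\le-\frac12D^2$ a.e.

For a.e. large $t$ we have $e^{1-\theta}\le CD$. If $D\le1$, this follows from Theorem 3 and (7). If $D>1$, it is immediate.

Hence $-(e^\theta)'\ge cD$ wherever $e>0$. If $e$ reaches $0$, then $D=0$ a.e. afterwards. Also $\|\gamma_t\|_2\le C(D+D^2)$ by (7). Since $e$ is monotone, integration gives
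$$\int_t^\infty\|\gamma_t\|_2\,dt'\le Ce(t)^\theta$$
for large $t$. So $\gamma(t)$ converges to some $\gamma_\infty\in\mathcal M$ in $L^2$, and hence in $C^1$. If $n=2$, then $\theta=\frac12$ and $e'\le-ce$, so the $L^2$ convergence is exponential.

Choose $t_j\to\infty$ outside the exceptional null sets with $D(t_j)\to0$. By (7) and Lemma 4, $\gamma_\infty$ is critical and $E(\gamma_\infty)=E_*$. Then (2) and lower semicontinuity give $E(\gamma(t))\to E(\gamma_\infty)$, so
$$\|\gamma_{xx}(t)\|_p\to\|\partial_x^2\gamma_\infty\|_p.$$
By uniform convexity of $L^p$, the convergence is strong in $W^{2,p}$. With §3 and Lemma 7, this proves Theorem 2.

For $\alpha=0$, Theorem 1(1) and Lemma 4 improve the convergence to $C^2$. This completes the proof of Theorem 1. ∎
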